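# Absolute values and the eigenvalues of compressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a self-adjoint element of a concrete $C^*$-algebra with a unique tracial state. Arveson proved that, along any filtration compatible with the algebra, the eigenvalues of the compressions of $A$ are asymptotically distributed according to that trace. We give a short proof which uses no moments, no quotient algebras and no form of Jensen's inequality. The point is that the trace norm of a compression lies between the two sides of the one estimate that is needed anyway to produce the trace. The same observation proves Arveson's description of the essential spectrum, for every self-adjoint norm limit of operators of finite degree.

## 1. Introduction

A computer cannot diagonalize an infinite matrix, but it can diagonalize a large corner of one. For self-adjoint Toeplitz matrices, a classical theorem of Szegő says what the computation will show: the eigenvalues of the corners are asymptotically distributed like the values of the symbol.

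Arveson [1] found a general setting for this phenomenon. Let $\mathcal A$ be a $C^*$-algebra of operators with a unique tracial state $\tau$. Let $P_n$ be projections of finite rank $d_n$ which increase to the identity, and suppose that the commutators $P_nX-XP_n$ have bounded rank for each $X$ in a dense subset of $\mathcal A$. His limit theorem [1, Theorem 4.5] states that the compressions $A_n$ of a self-adjoint $A\in\mathcal A$ satisfy

$$\frac1{d_n}\operatorname{tr}f(A_n)\longrightarrow\tau(f(A))$$

for every continuous $f$. A companion result [1, Theorem 3.8] recovers the essential spectrum from the eigenvalues of the $A_n$. We will prove both.

The usual proofs of the limit theorem have two halves. The first shows that the states $X\mapsto\operatorname{tr}(P_nX)/d_n$ converge to $\tau$. It rests on the estimate

$$\operatorname{tr}(P_nXY)-\operatorname{tr}(X_nY_n)=o(d_n).\tag{1.1}$$

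The second half compares $\operatorname{tr}f(A_n)$ with $\operatorname{tr}(P_nf(A))$. Arveson does this by extending 1.1 inductively to products of any length, comparing moments, and applying the Weierstrass theorem. Bédos [2] carried the result over to Følner nets, and the argument can be recast in $C^*$-algebras of matrix sequences (see [8, §7.2] and [13, §4]).

The shortest alternative we know, and the closest to ours, is due to Laptev and Safarov [9] (see also [7, §2]). Jensen's inequality for spectral measures yields Berezin's inequality $\operatorname{tr}g(A_n)\le\operatorname{tr}(P_ng(A))$ for convex $g$. Applying it to $g(x)=\frac12\|f''\|_\infty x^2\pm f(x)$ bounds the error for smooth $f$ by the error for $x^2$, which is the square of a Hilbert–Schmidt norm. One then approximates continuous functions by smooth ones.

Our observation is that 1.1 already contains the second half. If $X$ is self-adjoint and $S$ is its sign, then, term by term in a basis of eigenvectors of $X_n$,

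$$\operatorname{tr}(X_nS_n)\ \le\ \operatorname{tr}|X_n|\ \le\ \operatorname{tr}(P_nXS).\tag{1.2}$$

The outer members are exactly the quantities compared in 1.1. Taking $X=A-t\mathbf 1$ gives the theorem for $f(x)=|x-t|$, and linear interpolation gives the rest.

The ingredients have earlier sources. The first half of our proof is Arveson's. That $Y$ may be an arbitrary operator in 1.1 is the idea behind the hypertraces of Connes [5], as used in [2]. The left inequality in 1.2 is an instance of trace norm duality, and the right one is an elementary case of Berezin's inequality. Trapping a trace between two such bounds goes back to Berezin [3] and Lieb [10]. It is a standard way to treat eigenvalue sums [11, Chapter 12], and it is applied to Toeplitz operators in [4]. What we have not seen elsewhere is the choice of bounds 1.2, which lets a single estimate serve for both halves.

Section 2 establishes 1.1 and 1.2, and section 3 deduces the limit theorem. Section 4 treats the essential spectrum, and section 5 gives two examples.

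## 2. Filtrations and absolute values

We use the terminology of [1]. Throughout, $H$ is a nonzero Hilbert space.

**Definition 2.1.** A *filtration* of $H$ is an increasing sequence of finite dimensional subspaces $H_n$ with dense union. If $P_n$ is the projection onto $H_n$, the *degree* of $X\in\mathcal B(H)$ is

$$\deg X=\sup_n\operatorname{rank}(P_nX-XP_n).$$

Fix a filtration, discard any zero terms, and write $d_n=\dim H_n$ and $X_n=P_nX|_{H_n}$. For $X,Y\in\mathcal B(H)$ put

$$\Delta_n(X,Y)=\operatorname{tr}(P_nXY)-\operatorname{tr}(X_nY_n).$$

**Lemma 2.2.** *Let $Y$ be any bounded operator.*

1. *If $X$ has finite degree, then the sequence $\Delta_n(X,Y)$ is bounded.*
2. *If $X$ is a norm limit of operators of finite degree, then $\Delta_n(X,Y)/d_n\to0$.*

*Proof.* For any $X$, the number $\Delta_n(X,Y)$ is the trace of

$$P_nX(\mathbf 1-P_n)YP_n=P_n(P_nX-XP_n)YP_n.$$

The trace of a finite rank operator is at most its rank times its norm in absolute value, so

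$$|\Delta_n(X,Y)|\le\min(\deg X,\,d_n)\,\|X\|\,\|Y\|.$$

This proves (1). For (2) we may assume $d_n\to\infty$, since otherwise $P_n=\mathbf 1$ and $\Delta_n=0$ for large $n$. The linear functionals $X\mapsto\Delta_n(X,Y)/d_n$ have norm at most $\|Y\|$. By (1) they tend to zero on operators of finite degree, and hence also on norm limits of such operators. ∎

**Lemma 2.3.** *Let $X\in\mathcal B(H)$ be self-adjoint and let $S=\operatorname{sgn}X$, so that $S$ is a self-adjoint contraction with $XS=|X|$. Then*

$$0\le\operatorname{tr}(P_n|X|)-\operatorname{tr}|X_n|\le\Delta_n(X,S).$$

*Proof.* Let $\xi$ be a unit eigenvector of $X_n$. Its eigenvalue is $\lambda=\langle X\xi,\xi\rangle$. Since $-\mathbf 1\le S\le\mathbf 1$ and $-|X|\le X\le|X|$, we have

$$\lambda\langle S\xi,\xi\rangle\le|\lambda|\le\langle|X|\xi,\xi\rangle.$$

Summing over an orthonormal basis of $H_n$ consisting of eigenvectors gives

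$$\operatorname{tr}(X_nS_n)\le\operatorname{tr}|X_n|\le\operatorname{tr}(P_n|X|)=\operatorname{tr}(P_nXS).\qquad∎$$

## 3. The limiting distribution of eigenvalues

Let $\mathcal A\subseteq\mathcal B(H)$ be a $C^*$-algebra which, as in [1], contains the identity operator.

**Definition 3.1.** A filtration is an *$\mathcal A$-filtration* if the elements of $\mathcal A$ of finite degree are norm dense in $\mathcal A$.

Given a tracial state $\tau$ of $\mathcal A$, the *spectral distribution* of a self-adjoint $A\in\mathcal A$ is the probability measure $\mu_A$ on $\sigma(A)$ determined by $\int f\,d\mu_A=\tau(f(A))$ for continuous $f$. The following is [1, Theorem 4.5].

**Theorem 3.2.** *Suppose that $\mathcal A$ has a unique tracial state $\tau$ and that $\{H_n\}$ is an $\mathcal A$-filtration. Let $A\in\mathcal A$ be self-adjoint, let $[a,b]$ be the convex hull of $\sigma(A)$, and let $\lambda_1,\dots,\lambda_{d_n}$ be the eigenvalues of $A_n$, listed with multiplicity. Then for every $f\in C[a,b]$,*

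$$\lim_{n\to\infty}\frac1{d_n}\sum_{k=1}^{d_n}f(\lambda_k)=\int f\,d\mu_A.\tag{3.3}$$

*Proof.* Consider the states $\tau_n(X)=\operatorname{tr}(P_nX)/d_n$ of $\mathcal A$. For $X,Y\in\mathcal A$ we have $\operatorname{tr}(X_nY_n)=\operatorname{tr}(Y_nX_n)$, so Lemma 2.2 gives

$$\tau_n(XY)-\tau_n(YX)=\frac{\Delta_n(X,Y)-\Delta_n(Y,X)}{d_n}\longrightarrow0.$$

Every weak$^*$ cluster point of $(\tau_n)$ is therefore a tracial state, and so equals $\tau$. The state space is compact, hence $\tau_n\to\tau$.

Now fix $t\in\mathbb R$. Lemmas 2.3 and 2.2, applied to $X=A-t\mathbf 1$, give

$$\frac1{d_n}\sum_{k=1}^{d_n}|\lambda_k-t|=\tau_n(|A-t\mathbf 1|)+o(1)\longrightarrow\tau(|A-t\mathbf 1|).$$

Thus 3.3 holds for $f(x)=|x-t|$, and it is trivial for constants. These functions span the continuous piecewise linear functions on $[a,b]$: a corner at $t$ is removed by subtracting a multiple of $|x-t|$, and an affine function is a combination of $1$ and $|x-a|$. Piecewise linear functions are dense in $C[a,b]$, and the averages and the integral in 3.3 are functionals of norm one. So 3.3 holds for all $f$. ∎

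*Remark 3.4.* The sign of $A-t\mathbf 1$ need not belong to $\mathcal A$. This is harmless, because Lemma 2.2 asks nothing of $Y$.

*Remark 3.5.* Uniqueness of the trace served only to show that the states $\tau_n$ converge, and the filtration only to show that $\Delta_n(X,Y)=o(d_n)$. By the Schwarz inequality for the Hilbert–Schmidt norm,

$$|\Delta_n(X,Y)|\le\|P_nX(\mathbf 1-P_n)\|_2\,\|Y\|\,d_n^{1/2}.$$

So the proof applies unchanged to any sequence or net of nonzero finite rank projections such that $\|P_nX(\mathbf 1-P_n)\|_2^2=o(d_n)$ for all $X\in\mathcal A$. This is the Følner setting of [2].

## 4. Essential and transient points

In section 3 we divided the inequality of Lemma 2.3 by $d_n$. Without that division, it locates the essential spectrum $\sigma_e(A)$. No tracial state is involved here.

Let $A\in\mathcal B(H)$ be self-adjoint, and let $N_n(U)$ count the eigenvalues of $A_n$ in a set $U$, with multiplicity.

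**Definition 4.1.** A real number $\lambda$ is *essential* if $N_n(U)\to\infty$ for every open neighborhood $U$ of $\lambda$. It is *transient* if $N_n(U)$ is bounded for some open neighborhood $U$ of $\lambda$.

We use two textbook facts about self-adjoint operators $A,B$ with $\|A-B\|<\epsilon$. First, the $k$th smallest eigenvalues of $A_n$ and $B_n$ differ by less than $\epsilon$ (Weyl's inequality). Second, each point of either essential spectrum is at distance less than $\epsilon$ from the other (by the Neumann series in the Calkin algebra).

**Theorem 4.2.** *Suppose that $A=A^*$ is a norm limit of operators of finite degree. Then every point of $\sigma_e(A)$ is essential, and every other real number is transient.*

*Proof.* Fix $\lambda\in\mathbb R$ and $\epsilon>0$, and write $I_r=(\lambda-r,\lambda+r)$. Choose $B$ of finite degree with $\|A-B\|<\epsilon$. Replacing $B$ by $(B+B^*)/2$, which also has finite degree, we may assume $B=B^*$. Consider the tent function

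$$f(x)=\max(0,\,3\epsilon-|x-\lambda|)=\tfrac12|x-\lambda+3\epsilon|-|x-\lambda|+\tfrac12|x-\lambda-3\epsilon|.$$

It lies between $0$ and $3\epsilon$, exceeds $\epsilon$ on $I_{2\epsilon}$, and vanishes off $I_{3\epsilon}$. So Weyl's inequality gives

$$\epsilon N_n(I_\epsilon)\le\operatorname{tr}f(B_n)\le3\epsilon N_n(I_{4\epsilon}).\tag{4.3}$$

Each operator $B-t\mathbf 1$ has finite degree. Applying Lemma 2.3 and Lemma 2.2(1) to the three terms of $f$, we obtain

$$\operatorname{tr}f(B_n)=\operatorname{tr}(P_nf(B))+O(1).\tag{4.4}$$

Since $f(B)\ge0$, the numbers $\operatorname{tr}(P_nf(B))$ increase to $\operatorname{tr}f(B)\in[0,\infty]$.

Suppose $\lambda\in\sigma_e(A)$. Then $f$ is positive at some point of $\sigma_e(B)$, so $f(B)$ is not compact and has infinite trace. By 4.4 and 4.3, $N_n(I_{4\epsilon})\to\infty$. Since $\epsilon$ was arbitrary, $\lambda$ is essential.

Suppose $\lambda\notin\sigma_e(A)$, and take $\epsilon$ so small that $I_{4\epsilon}$ misses $\sigma_e(A)$. Then the closed support of $f$ misses $\sigma_e(B)$, so $f(B)$ has finite rank. By 4.4 and 4.3, $N_n(I_\epsilon)$ is bounded, and $\lambda$ is transient. ∎

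*Remark 4.5.* Theorem 3.8 of [1] draws this conclusion for self-adjoint operators of the form $A=\sum_kA^{(k)}$ with

$$\sum_k\bigl(1+(\deg A^{(k)})^{1/2}\bigr)\|A^{(k)}\|<\infty.$$

The partial sums have finite degree and converge in norm, so Theorem 4.2 contains that result. The removal of the summability condition is not claimed as new. The dichotomy is known for all self-adjoint band-dominated operators, and it is known to survive norm limits; see Roch [12, §4.9].

## 5. Applications

We check that the argument covers the two examples which motivate [1].

First let $\mathcal A$ consist of the multiplication operators $M_g$, $g\in L^\infty[-\pi,\pi]$, on $L^2[-\pi,\pi]$, and let $H_n$ be spanned by $e^{ix},\dots,e^{inx}$. Here $\tau_n(M_g)=\hat g(0)$ for every $n$, so the states $\tau_n$ converge trivially. By dominated convergence,

$$\frac1n\|P_nM_g(\mathbf 1-P_n)\|_2^2=\sum_{k\in\mathbb Z}\min\Bigl(\frac{|k|}n,1\Bigr)|\hat g(k)|^2\longrightarrow0.$$

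Remark 3.5 now yields Szegő's theorem: for real $g$ and continuous $f$, the Toeplitz matrices $(M_g)_n$ satisfy

$$\lim_{n\to\infty}\frac1n\operatorname{tr}f\bigl((M_g)_n\bigr)=\frac1{2\pi}\int_{-\pi}^{\pi}f(g(x))\,dx.$$

Next consider the discretized Hamiltonian

$$Te_k=e_{k-1}+v(\sin k\theta)\,e_k+e_{k+1}$$

on $\ell^2(\mathbb Z)$, where $v$ is real and continuous and $\theta/\pi$ is irrational. It belongs to the $C^*$-algebra $\mathcal A$ generated by the unitaries $e_k\mapsto e_{k+1}$ and $e_k\mapsto e^{ik\theta}e_k$. Polynomials in these unitaries and their adjoints are band matrices, so the spaces $H_n=[e_{-n},\dots,e_n]$ form an $\mathcal A$-filtration.

The algebra $\mathcal A$ is an irrational rotation algebra, and is therefore simple with a unique tracial state [6, Chapter VI]. By simplicity, the trace is faithful and $\mathcal A$ contains no nonzero compact operator. Hence the support of $\mu_T$ is $\sigma(T)=\sigma_e(T)$. Theorem 3.2 gives

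$$\liminf_{n\to\infty}\frac{N_n(U)}{2n+1}\ge\mu_T(U)>0$$

for every open set $U$ which meets $\sigma(T)$. By Theorem 4.2, each real number outside $\sigma(T)$ has a neighborhood in which the number of eigenvalues of $T_n$ stays bounded.
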